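\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Ccal{{\mathcal C}}
\def\Gcal{{\mathcal G}}
\def\Mcal{{\mathcal M}}
\def\mm{{\mathfrak m}}
\def\tto{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The $a$-number of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic $p$ only finitely many smooth complete
intersections of positive geometric genus, of all dimensions and
multidegrees together, have $a$-number equal to their dimension. They have
dimension at most $p-1$ and equations of degree at most $p+1$, and both
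bounds are attained. This rests on a formula and on general bounds for the
$a$-number of a complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ in characteristic
$p>0$ with $H^n(X,O_X)\neq 0$ whose Hodge-to-de Rham spectral sequence
degenerates. Frobenius embeds $H^n(X,O_X)$ in $H^n_{\rm dR}(X)$, with image
the first step $G_0$ of the conjugate filtration. Van der Geer and Katsura
\cite{G-K} defined the $a$-number $a(X)$ as the largest $j$ such that $G_0$
lies in the step $F^j$ of the Hodge filtration. The varieties with $a(X)=n$
are analogues of superspecial curves. By a theorem of Ekedahl \cite{E} such
curves have genus at most $p(p-1)/2$, so that each characteristic has only
finitely many of them.

In \cite[\S 8]{G-K} the $a$-number is calculated for the Fermat quintic
surface and for Calabi-Yau Fermat varieties. It turns out that the Fermat
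variety of degree $p+1$ and dimension $p-1$ has maximal $a$-number, and
\cite[Question 4.2]{G-K} asks whether varieties with maximal $a$-number are
rigid. Using work of Ogus \cite{Og}, Bhatt and Singh \cite{B-S} later
expressed the $a$-number of any Calabi-Yau hypersurface in terms of its
equation, for $p\geq n^2+n-1$.

Here we treat all smooth complete intersections with $H^n(X,O_X)\neq 0$, in
every characteristic. Our main result (Theorems \ref{max} and \ref{finite})
says that the example of van der Geer and Katsura is extremal and that
Ekedahl's finiteness persists in this class.
{\sl If $a(X)=n$, then $n\leq p-1$, the equations of $X$ have degree at most
$p+1$, and degree $p+1$ occurs only for Fermat hypersurfaces. For given $p$
there are only finitely many such $X$ up to isomorphism.}
So the rigidity question has a positive answer for complete intersections.
For arbitrary varieties we show that the answer is negative, even if the
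canonical class is ample.

The starting point is a formula. If $X$ has codimension $c$ and homogeneous
ideal $I$, and if $\Omega^n_X=O_X(e)$, then
$$
a(X)=c(p-1)-\max\{u: I^u\not\subseteq (I+\mm^{e+1})^{[p]}\},
$$
with $\mm$ the ideal of the variables. When $p$ divides $\deg X$ and
$a(X)=n/2$ we prove only the inequality $\leq$, which suffices for all our
bounds. We then show that the largest $a$-number $a_{\max}(n,p)$ of a
complete intersection of dimension $n$ satisfies
$$
n-\Big\lfloor \frac np\Big\rfloor\ \leq\ a_{\max}(n,p)\ \leq\
n-\Big\lfloor \frac n{p+1}\Big\rfloor .
$$
We expect the left hand side to be the exact value, but can prove this only
in the cases listed in Corollary \ref{amax}. For Calabi-Yau hypersurfaces of
any dimension $n\geq p-1$ the answer is complete: the $a$-numbers that occur
are exactly $0,1,\ldots,p-1$.

After some preliminaries on the affine cone we prove the formula by means of
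divided powers. We then bound the $a$-number by studying the class of a point
in $H^n(X,O_X)$, and apply this to varieties with maximal $a$-number. We end
with examples and a comparison with earlier work.

\section{Differential Forms on the Cone}

Let $k$ be an algebraically closed field of characteristic $p$, let
$S=k[x_1,\ldots,x_N]$ with $V=S_1$ and $\mm=(x_1,\ldots,x_N)$, and let
$P=\PP^{N-1}$. By a {\sl complete intersection} we always mean a smooth
subvariety $X\subset P$ of dimension $n=N-1-c\geq 1$ with ideal
$I=(f_1,\ldots,f_c)$, where $d_i=\deg f_i\geq 2$, such that
$$
e:=\sum d_i-N\geq 0 .
$$
The last condition means that $H^n(X,O_X)\neq 0$. We call $X$ Calabi-Yau if
$e=0$. Note that
\begin{equation}\label{sum}
\sum (d_i-1)=n+1+e .
\end{equation}
The ring $A=S/I$ is Cohen-Macaulay of dimension $n+1$. In particular
$H^0(X,O_X(t))=A_t$, and $H^q(X,O_X(t))=0$ for $0<q<n$. The Hodge-to-de Rham
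spectral sequence of $X$ degenerates, and the Hodge numbers depend only on
$n$ and the $d_i$, see \cite{D}.

Put $M^r=\Omega^r_{A/k}$, graded by $\deg dx_i=1$, and let $\Mcal^r$ be the
associated sheaf on $X$. The module $M^r$ is generated by $M^r_r=\wedge^rV$.
Contraction $\iota$ with the Euler field gives an exact sequence
\begin{equation}\label{euler}
0\to \Omega^r_X\tto \Mcal^r {\buildrel \iota\over\tto}\ \Omega^{r-1}_X\to 0,
\end{equation}
whose connecting map is, up to sign, the product with the hyperplane class
$h$.

The divided power $\Gamma^i(I/I^2)$ is a free $A$-module with basis
$f^{[\alpha]}$, where $\alpha\in\ZZ_{\geq0}^c$ and $|\alpha|=i$. Let
$\epsilon_j$ be the $j$-th unit vector, and let $L^r$ be the complex with
$$
L^r_i=\Gamma^i(I/I^2)\otimes_k\wedge^{r-i}V\quad (0\leq i\leq r),\qquad
f^{[\alpha]}\otimes\gamma\mapsto
\sum_j f^{[\alpha-\epsilon_j]}\otimes df_j\wedge\gamma .
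$$
We have $H_0(L^r)=M^r$. Away from the vertex the $df_j$ are part of a local
basis of $A\otimes V$, so there $L^r$ is a locally split resolution of $M^r$.

\begin{lemma}\label{koszul}
Let $0\leq r\leq n$ and $s=n+1-r$. Let $g_1,\ldots,g_j$ with $0\leq j\leq s$
be an $A$-regular sequence of forms of degree $q$, and put
$B_j=A/(g_1,\ldots,g_j)$.

{\rm i)} The complex $L^r\otimes B_j$ is a resolution of $M^r\otimes B_j$,
and this module has depth at least $s-j$.

{\rm ii)} If $j=s$, the subspace of $H^s_\mm(M^r)_t$ killed by
$g_1,\ldots,g_s$ is isomorphic to $H^0_\mm(M^r\otimes B_s)_{t+sq}$. In
particular it vanishes for $t+sq<r$.
\end{lemma}

\begin{proof}
The complex $L^r\otimes B_j$ consists of free $B_j$-modules, its length $r$
is at most ${\rm depth}\,B_j=n+1-j$, and its homology in positive degrees has
finite length. By the acyclicity lemma of Peskine and Szpiro \cite{P-S} such
a complex is a resolution. The depth estimate follows from the
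Auslander-Buchsbaum formula.

By i) the element $g_{i+1}$ is a non-zero divisor on $M^r\otimes B_i$ for
$i<s$, and $H^{s-i-1}_\mm(M^r\otimes B_i)=0$. So we have exact sequences
$$
0\to H^{s-i-1}_\mm(M^r\otimes B_{i+1})(q)\to H^{s-i}_\mm(M^r\otimes B_i)
{\buildrel g_{i+1}\over\tto}\ H^{s-i}_\mm(M^r\otimes B_i)(q),
$$
and ii) follows by using them for $i=0,\ldots,s-1$.
\end{proof}

Write $\Gamma^r=\bigoplus_{|\alpha|=r}O_X(-\sum\alpha_id_i)$ for the sheaf
associated to $L^r_r$, and keep $s=n+1-r$. Since $H^i_\mm(A)=0$ for
$i\leq n$, the connecting maps of $L^r$ give an injection of graded
$A$-modules
\begin{equation}\label{inj}
H^s_\mm(M^r)\hookrightarrow H^{n+1}_\mm(L^r_r)=\bigoplus_t H^n(X,\Gamma^r(t)).
\end{equation}
The degree $0$ part of the source is $H^{n-r}(X,\Mcal^r)$; for $r=n$ this
uses $M^n_0=0$. Composing with $\Omega_X^r\to\Mcal^r$ we get
$$
\delta_r: H^{n-r}(X,\Omega^r_X)\tto H^n(X,\Gamma^r).
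$$
This is the iterated connecting map of the resolution
\begin{equation}\label{res}
0\to\Gamma^r\to\Gamma^{r-1}\otimes\Omega^1_P\to\cdots\to
O_X\otimes\Omega^r_P\to\Omega^r_X\to 0,
\end{equation}
because (\ref{res}) maps to the sheafified resolution of $M^r$ by a map that
is the identity on $\Gamma^r$.

\begin{lemma}\label{delta}
If $2r\neq n$ then $\delta_r$ is injective. If $2r=n$ then
$\ker\delta_r\subseteq k\,h^r$.
\end{lemma}

\begin{proof}
For $i\geq1$ and $q+i<n$ we have ${\rm depth}\,M^i\geq q+2$ and $M^i_0=0$,
hence $H^q(X,\Mcal^i)=0$. By (\ref{euler}) and induction, for $q+i<n$ the
space $H^q(X,\Omega_X^i)$ is zero if $q\neq i$ and is spanned by $h^i$ if
$q=i$. Now (\ref{euler}) and (\ref{inj}) give
$\ker\delta_r=h\cdot H^{n-r-1}(X,\Omega_X^{r-1})$.
\end{proof}

\section{A Formula for the $a$-number}

The module $E=H^N_\mm(S)$ has as a basis the monomials $x^{-w}$ with all
$w_i\geq1$, and it carries an injective Frobenius map $\eta\mapsto\eta^p$.
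The Koszul complex of the $f_i$ gives the identification
$$
H^n(X,O_X)=\{\eta\in E_{-N-e}: I\eta=0\},
$$
and multiplication into $E_{-N}=k$ makes this space the dual of $A_e$. Call
$\alpha\in\ZZ^c$ {\sl admissible} if $0\leq\alpha_i\leq p-1$ for all $i$, and
write $f^{p-1-\alpha}=\prod f_i^{p-1-\alpha_i}$. We denote by
$\Phi: H^n(X,O_X)\to H^n_{\rm dR}(X)$ the injective map induced by Frobenius.

\begin{definition}
For $0\neq\eta\in H^n(X,O_X)$ we put
$$
a(\eta)=\max\{j:\Phi\eta\in F^j\},\qquad
b(\eta)=\min\{|\alpha|:\alpha \hbox{ admissible},\
f^{p-1-\alpha}\eta^p\neq0\}.
$$
Then $a(X)$ is the minimum of the $a(\eta)$. We let $b(X)$ be the minimum of
the $b(\eta)$.
\end{definition}

Clearly $b(\eta)\leq c(p-1)$. The common annihilator in $S$ of all $\eta$ is
$I+\mm^{e+1}$. Since Frobenius is flat on $S$, that of all $\eta^p$ is the
Frobenius power $(I+\mm^{e+1})^{[p]}$. Hence
\begin{equation}\label{nu}
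b(X)=c(p-1)-\max\{u: I^u\not\subseteq(I+\mm^{e+1})^{[p]}\}.
\end{equation}

For $j\geq1$ let $O_j=O_P/(I^j+I^{[p]})$. Lifting a function and raising it
to the $p$-th power defines a map $\phi_j:H^n(X,O_X)\to H^n(X,O_j)$. These
maps were studied in \cite{B-S} and \cite{BBLSZ}; for $c=1$ the next lemma is
essentially in \cite[\S2]{B-S}.

\begin{lemma}\label{thick}
We have $\phi_j(\eta)=0$ if and only if $j\leq b(\eta)$.
\end{lemma}

\begin{proof}
The scheme defined by $I^{[p]}$ has dualizing sheaf $O(\sigma)$ with
$\sigma=p\sum d_i-N$. Frobenius pulls back the Koszul complex of the $f_i$ to
that of the $f_i^p$. So the image of $\eta$ in $H^n(O_P/I^{[p]})$ is the
functional $g\mapsto g\eta^p$ on $(S/I^{[p]})_\sigma$. By duality its image
in $H^n(O_j)$ is the restriction of this functional to the elements killed by
$I^j$. As $S$ is free over $k[f_1,\ldots,f_c]$, the annihilator of $I^j$ in
$S/I^{[p]}$ is generated by the $f^{p-1-\alpha}$ with $\alpha$ admissible and
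$|\alpha|<j$. It remains to note that $S_u\times E_{-N-u}\to k$ is a perfect
pairing.
\end{proof}

\begin{theorem}\label{formula}
Let $X$ be a complete intersection. For every $\eta\neq0$ we have
$a(\eta)\leq b(\eta)\leq n$, and $a(\eta)=b(\eta)$ except possibly when $p$
divides $\deg X$ and $a(\eta)=n/2$. The same holds for $a(X)$ and $b(X)$.
\end{theorem}

\begin{proof}
Let $D$ be the divided power envelope of $X$ in $P$, with divided power
filtration $J^{[r]}$, and put $D_j=D/J^{[j]}$. As $X\subset P$ is a regular
embedding we have $J^{[r]}/J^{[r+1]}=\Gamma^r$, see \cite[Ch.~I]{Be}. The
complex
$$
\Ccal_j=[\,D_j\to D_{j-1}\otimes\Omega^1_P\to
D_{j-2}\otimes\Omega^2_P\to\cdots]
$$
has a filtration whose graded pieces are the resolutions (\ref{res}) of
$\Omega^r_X[-r]$ for $r<j$. So the restriction map $\Ccal_j\to\Omega_X^{<j}$
is a filtered quasi-isomorphism; this is the filtered Poincar\'e lemma of
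crystalline cohomology. Projection onto the term of degree $0$ thus gives
$$
\rho_j: H^n_{\rm dR}(X)/F^j={\mathbb H}^n(X,\Ccal_j)\tto H^n(X,D_j).
$$

From $f^\alpha=\alpha!\,f^{[\alpha]}$ we see that $O_j$ is a subsheaf of
$D_j$, and that the quotient is a successive extension of sheaves $O_X(t)$
with $t<0$. These have no $H^{n-1}$, so
$H^n(X,O_j)\subseteq H^n(X,D_j)$. The $p$-th power map
$O_X\to O_j\subseteq D_j$ is a map of complexes $O_X\to\Ccal_j$ that lifts
Frobenius. Therefore
\begin{equation}\label{rho}
\rho_j(\Phi\eta)=\phi_j(\eta),
\end{equation}
and Lemma \ref{thick} gives $a(\eta)\leq b(\eta)$.

On $F^r/F^{r+1}$ the map $\rho_{r+1}$ is, up to sign, the composition
\begin{equation}\label{comp}
H^{n-r}(X,\Omega^r_X){\buildrel\delta_r\over\tto}\ H^n(X,\Gamma^r)\tto
H^n(X,D_{r+1}).
\end{equation}
The second arrow is injective: for $n\geq2$ we have $H^{n-1}(X,D_r)=0$, and
for $n=1$ the sections of $D_r$ are constants, which lift to $D_{r+1}$. Take
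$r=a(\eta)$ and suppose that $b(\eta)>r$. Then $\rho_{r+1}(\Phi\eta)=0$, and
Lemma \ref{delta} shows that $n=2r$ and
$$
\Phi\eta=\lambda h^r+\zeta\qquad\hbox{with $\lambda\neq0$ and
$\zeta\in F^{r+1}$},
$$
where $h$ is now the hyperplane class in de Rham cohomology. Restrict this to
a smooth linear section $Y$ of dimension $r$. Both $\zeta$ and $\Phi\eta$ go
to zero, the latter because $H^n(Y,O_Y)=0$. So $\lambda\deg X=0$ in $k$, and
$p$ divides $\deg X$.

It remains to see that $b(\eta)\leq n$ in this case too. The class $h^r$
comes from $P$ and $H^n(P,O_P)=0$, so $\rho_j(h^r)=0$ and
$\phi_j(\eta)=\rho_j(\zeta)$ for all $j$. As $b(\eta)$ is finite, we have
$\zeta\neq 0$. Let $i\leq n$ be maximal with $\zeta\in F^i$. Since $2i>n$,
Lemma \ref{delta} gives $\rho_{i+1}(\zeta)\neq0$, that is, $b(\eta)\leq i$.
The statement for $X$ follows by taking minima.
\end{proof}

\section{Bounds for the $a$-number}

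Fix a point $z\in X$. Since $X$ is smooth we can choose coordinates such that
$z=(0:\ldots:0:1)$ and
$$
f_i=x_ix_N^{d_i-1}+\hbox{terms of lower degree in $x_N$}\qquad(1\leq i\leq c).
$$
The element $\eta_z=(x_1\cdots x_{N-1})^{-1}x_N^{-e-1}$ of $E$ is killed by
all forms that vanish at $z$. In particular it lies in $H^n(X,O_X)$. Both
bounds of this section come from this class.

\begin{proposition}\label{degree}
If $\alpha$ is admissible and $|\alpha|<b(X)$, in particular if
$|\alpha|<a(X)$, then
$$
\sum_i(1+\alpha_i)(d_i-1)\leq pn .
$$
\end{proposition}

\begin{proof}
We have $f^{p-1-\alpha}\eta_z^p=0$, so every monomial of $f^{p-1-\alpha}$
lies in the ideal $(x_1^p,\ldots,x_{N-1}^p,x_N^{p(e+1)})$. The term of
highest degree in $x_N$ is $\prod(x_ix_N^{d_i-1})^{p-1-\alpha_i}$. Hence
$\sum(d_i-1)(p-1-\alpha_i)\geq p(e+1)$, and we conclude by (\ref{sum}).
\end{proof}

\begin{corollary}\label{hyp}
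A hypersurface of degree $d$ has $a(X)\leq pn/(d-1)$. If $d\neq p$ or $n$ is
odd, then $a(X)=b(X)$. In particular $a(X)=b(X)$ for all Calabi-Yau
hypersurfaces.
\end{corollary}

\begin{proof}
The proposition gives $b(X)(d-1)\leq pn$. If $a(X)<b(X)$, then $n$ is even,
$p$ divides $d$ and $2b(X)\geq n+2$. If moreover $d\neq p$, then
$(n+2)(d-1)\leq 2pn\leq dn$. This gives $2d\leq n+2$, contrary to
$d\geq n+2$. Finally, if $d=n+2$ and $n$ is even, then $d$ is not a prime.
\end{proof}

The second bound involves neither the degrees nor the codimension. It plays
the role that the bound of Re \cite{R} for the rank of the Cartier operator
plays for curves.

\begin{theorem}\label{bound}
The $a$-number $a$ of a complete intersection of dimension $n$ satisfies
$$
a\leq p\,(n+1-a).
$$
The inequality is strict if $p$ is odd or if $a=n$.
\end{theorem}

\begin{proof}
It suffices to prove this for $r=a(\eta_z)\geq a$ in place of $a$. Put
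$s=n+1-r$. If $n=1$ or $2r\leq n$ then $r\leq s<ps$, so we assume that
$n\geq2$ and $2r>n$. Let $\omega\in H^{n-r}(X,\Omega^r_X)$ be the class of
$\Phi\eta_z$ modulo $F^{r+1}$. By Lemma \ref{delta} its image $\tilde\omega$
in $H^s_\mm(M^r)_0$ is non-zero.

We claim that
\begin{equation}\label{kill}
\ell^p\,\tilde\omega=0\qquad\hbox{for all $\ell\in V$ with $\ell(z)=0$}.
\end{equation}
Indeed, by (\ref{rho}) and (\ref{comp}) the image of $\delta_r(\omega)$ in
$H^n(X,D_{r+1})$ is $\pm\phi_{r+1}(\eta_z)$. This class is killed by $\ell^p$
because $\ell\eta_z=0$. As $n\geq2$ we have $H^{n-1}(X,D_r(p))=0$, so the map
$H^n(X,\Gamma^r(p))\to H^n(X,D_{r+1}(p))$ is injective. Thus
$\ell^p\delta_r(\omega)=0$, and the claim follows from (\ref{inj}).

Since $s\leq n$, there is an $A$-regular sequence $\ell_1,\ldots,\ell_s$ of
linear forms vanishing at $z$. Lemma \ref{koszul} ii), applied to
$g_i=\ell_i^p$ and $t=0$, now gives $ps\geq r$.

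Suppose that $ps=r$ and that $p$ is odd, so $r\geq3$. The same lemma gives a
non-zero $\beta\in\wedge^rV$ which lies in $H^0_\mm(M^r\otimes B_s)$. The
module $M^{r-1}\otimes B_s$ has positive depth, so $\iota\beta$ vanishes in
it. Since $\iota\beta$ has linear coefficients, this means that
$$
\iota\beta=\sum df_i\wedge\gamma_i,\qquad\gamma_i\in\wedge^{r-2}V,
$$
as polynomial forms, where the sum is over the $i$ with $d_i=2$. Applying
$\iota$ again we find
\begin{equation}\label{twice}
2\sum f_i\gamma_i=\sum df_i\wedge\iota\gamma_i .
\end{equation}
So $\sum f^{[\epsilon_i]}\otimes\iota\gamma_i$ is a cycle in $L^{r-2}_1$,
hence a boundary. For reasons of degree this says that
$\iota\gamma_i=\sum_jdf_j\wedge\gamma_{ij}$ as polynomial forms, with
constant forms $\gamma_{ij}=\gamma_{ji}$ (which are zero if $r=3$). Then the
right hand side of (\ref{twice}) vanishes. The $f_i$ are linearly
independent, so all $\gamma_i$ vanish and $\iota\beta=0$. This is impossible,
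because $\iota:\wedge^rV\to V\otimes\wedge^{r-1}V$ is injective.

Finally suppose that $ps=r=n$ and $p=2$. Then $s=1$ and $n=2$, and
(\ref{kill}) says that the sections $\ell^2\omega$ of $\Mcal^2(2)$ lie in
$M^2_2=\wedge^2V$. They form a space of dimension $N-1$, which is killed by
$\iota:M^2_2\to M^1_2=H^0(X,\Mcal^1(2))$. But the kernel of this map embeds
in the span of the $df_i$ with $d_i=2$, so it has dimension at most $c=N-3$.
This is a contradiction.
\end{proof}

\begin{corollary}\label{bounded}
Fix $p$ and $m\geq0$. The complete intersections with $a(X)>0$ and
$\dim X-a(X)\leq m$ have only finitely many dimensions and multidegrees.
\end{corollary}

\begin{proof}
We have $n\leq p(m+1)+m$ by Theorem \ref{bound}, and $\sum(d_i-1)\leq pn$ by
Proposition \ref{degree}.
\end{proof}

\section{Varieties with Maximal $a$-number}

\begin{theorem}\label{max}
Let $X$ be a complete intersection with $a(X)=\dim X=n$. Then $n\leq p-1$ and
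$d_i\leq p+1$ for all $i$. If some $d_i$ equals $p+1$, then $X$ is
projectively equivalent to the Fermat hypersurface $\sum x_i^{p+1}=0$.
\end{theorem}

Conversely, this hypersurface has $a(X)=n$ for $1\leq n\leq p-1$, see
Proposition \ref{herm}.

\begin{proof}
Theorem \ref{bound} gives $n<p$. So $\alpha=(n-1)\epsilon_j$ is admissible,
and Proposition \ref{degree} gives
$$
n(d_j-1)+\sum_{i\neq j}(d_i-1)\leq pn .
$$
Hence $d_j\leq p+1$, and equality forces $c=1$.

Let then $X$ be given by one form $f$ of degree $p+1$, and put $u=p-n=e+1$.
By Theorem \ref{formula} and (\ref{nu}) we have $f^u=\sum g_j^pg_j'$ with
forms $g_j,g'_j$ of degree $u$. We claim that $f=\sum a_{ij}x_ix_j^p$. For
$p=2$ this is clear, since $u=1$.

Let $p$ be odd. At a point $v\neq0$ of the cone over $X$ write
$f(v+t)=l(t)+q(t)+\cdots$ with $l\neq0$ linear and $q$ quadratic. Modulo
$(t_1^p,\ldots,t_N^p)$ the polynomial $f(v+t)^u$ has degree at most $u$, so
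its part $u\,l^{u-1}q$ of degree $u+1$ lies in this ideal. Taking $l$ as a
coordinate and using $u\leq p-1$, we see that $q$ is a multiple of $l^2$. So
on the punctured cone we have
$\partial_i\partial_jf=\mu\,\partial_if\,\partial_jf$ for a function $\mu$
independent of $i$ and $j$. This function is regular and homogeneous of
degree $-(p+1)$, hence zero. The $\partial_i\partial_jf$ thus vanish on $X$,
and so they vanish identically. Each $\partial_if$ is then the $p$-th power
of a linear form, and the claim follows from $f=\sum x_i\partial_if$.

The matrix $(a_{ij})$ is invertible because $X$ is smooth. By Lang's theorem
it can be written as ${}^tg\,g^{(p)}$, so that $X$ is a Fermat hypersurface;
this normal form is well known, cf.\ \cite{Bea}.
\end{proof}

To prove rigidity we need an infinitesimal Torelli theorem without conditions
on $p$. For the complex case see \cite{F}.

\begin{lemma}\label{torelli}
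Let $n\geq2$ and $\theta\in H^1(X,T_X)$. If the cup product with $\theta$
vanishes on $H^0(X,\Omega^n_X)$, then $\theta=0$.
\end{lemma}

\begin{proof}
We have $T_X=\Omega^{n-1}_X(-e)$, and the hypothesis says that $A_e\theta=0$.
So we may assume that $e>0$. Suppose that $\theta\neq0$. Since
$H^0(X,\Omega_X^{n-2}(-e))\subseteq M^{n-2}_{-e}=0$, the sequence
(\ref{euler}) shows that $\theta$ has non-zero image in
$H^2_\mm(M^{n-1})_{-e}$. Multiplying by a suitable monomial we get a non-zero
element of degree $t\leq-1$ that is killed by $\mm$.

Apply Lemma \ref{koszul} ii) with $r=n-1$ and two general linear forms
$\ell_1,\ell_2$. It gives $t+2\geq n-1$, so $n=2$ and $t=-1$, and it gives a
non-zero $\ell\in V$ with $d\ell\in H^0_\mm(M^1\otimes B_2)$. Then
$\ell=\iota(d\ell)$ lies in $H^0_\mm(B_2)=0$, so $\ell$ is a combination of
$\ell_1$ and $\ell_2$. But $d\ell$ vanishes on the tangent spaces of the cone
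over the points of $X\cap\{\ell_1=\ell_2=0\}$. This is absurd, since that
intersection is transversal by Bertini's theorem.
\end{proof}

\begin{theorem}\label{finite}
Up to isomorphism there are only finitely many complete intersections $X$
over $k$ with $a(X)=\dim X$. In particular, no family of them has moduli.
\end{theorem}

\begin{proof}
By Corollary \ref{bounded} we may fix $n$ and the $d_i$. The case $n=1$ is
classical. The Hasse-Witt map vanishes, so the Jacobian is a product of
supersingular elliptic curves \cite{Oo}. There are finitely many such
products, each with finitely many classes of principal polarizations
\cite{N-N}, and Torelli's theorem applies.

Let $n\geq2$, and let $U\subset\prod S_{d_i}$ be the open set of tuples that
define a smooth complete intersection. The semidirect product $\Gcal$ of
${\rm GL}(V)$ with the group of graded automorphisms of $\bigoplus S(-d_i)$
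acts on $U$, and points of one orbit define isomorphic varieties. The Hodge
and conjugate filtrations of the family over $U$ are filtrations by
subbundles, compatible with base change. We use two facts from \cite{K}: the
conjugate filtration is stable under the Gauss-Manin connection $\nabla$, and
the map induced by $\nabla$ on the Hodge graded pieces is the cup product
with the Kodaira-Spencer class. Ogus \cite{Og} exploits the same facts for
Calabi-Yau families.

The bundles $G_0$ and $F^n$ have the same rank. So the locus $Z\subseteq U$
where $a(X)=n$ is the closed $\Gcal$-stable set where they coincide. Let
$Z'\subseteq Z$ be a non-empty reduced closed $\Gcal$-stable subset. On its
smooth locus $F^n=G_0$ is stable under $\nabla$. By Lemma \ref{torelli},
every tangent vector $(g_i)$ to $Z'$ at a smooth point $f$ therefore has
Kodaira-Spencer class zero. So its image in $H^0(X,N_{X/P})$ comes from
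$H^0(X,T_P|_X)$. As $H^1(X,O_X)=0$, the latter space consists of linear
vector fields $\xi$, and we find
$$
g_i=\xi(f_i)+\sum_j u_{ij}f_j\qquad\hbox{with $u_{ij}\in S_{d_i-d_j}$}.
$$
This vector is tangent to the orbit of $f$. Hence the orbit is open in $Z'$.
By noetherian induction $Z$ consists of finitely many orbits.
\end{proof}

For varieties in general the question of \cite{G-K} has a negative answer.
One could blow up moving points, but there are also canonically polarized
examples.

\begin{proposition}
Let $p$ be odd and $n\geq2$. There is a connected family of $n$-dimensional
smooth projective varieties with ample canonical class and $a$-number $n$
whose fibres fall into infinitely many isomorphism classes.
\end{proposition}

\begin{proof}
Let $G=(\ZZ/2)^3$, with the two bases $e_1,e_2,e_3$ and
$u_1=e_1+e_2+e_3$, $u_2=e_1+e_2$, $u_3=e_1+e_3$. Let $C$ be the curve of
genus $5$ with function field $k(t,\sqrt{q_1},\sqrt{q_2},\sqrt{q_3})$, where
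the $q_i$ are quadratic polynomials with six distinct roots in all. Let $e_i$
change the sign of $\sqrt{q_i}$ only. Define $C'$ in the same way with
polynomials $q_i'$ and the basis $u_i$. The two bases are disjoint, so $G$
acts freely on $C\times C'$. The quotient $X$ has ample canonical class. Its
Hodge-to-de Rham spectral sequence is the invariant part of that of
$C\times C'$, so it degenerates.

If a character $\chi\neq1$ is non-trivial on $w$ of the $e_i$, then its
eigenspace in $H^1(C,O_C)$ has dimension $w-1$, and likewise for $C'$ and the
$u_i$. Only one character has $w\geq2$ for both bases. It is non-trivial
exactly on $e_2,e_3$ and on $u_2,u_3$. Hence
$$
H^2(X,O_X)=H^1(E_1,O_{E_1})\otimes H^1(E_2,O_{E_2}),
$$
where $E_1$ and $E_2$ are the elliptic curves $y^2=q_2q_3$ and
$y^2=q_2'q_3'$. Choose both supersingular. Then Frobenius maps this space
into $F^1\otimes F^1$, so $a(X)=2$ for every choice of $q_1$.

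For $n>2$ take the product with $n-2$ copies of the Fermat curve of degree
$p+1$; it has $a$-number $n$ by the K\"unneth formula. As $q_1$ varies, $C$
runs through infinitely many isomorphism classes. The same then holds for our
varieties, because each has only finitely many \'etale covers of degree $8$,
and a product of curves of genus at least $2$ determines its factors.
\end{proof}

\section{Examples}

We begin with the Fermat hypersurface $f=\sum x_i^d$ of degree $d\geq n+2$
prime to $p$. For $\sum w_i=d$ and $u<p$ we have $f^ux^{-pw}\neq0$ exactly
when $u\leq\sum\lfloor pw_i/d\rfloor$. So Theorem \ref{formula} gives
$$
a(X)=\min\Big\{\sum_{i=1}^{n+2}\Big\langle\frac{pw_i}{d}\Big\rangle-1\ :\
w_i\geq1,\ \sum w_i=d\Big\},
$$
where $\langle\ \rangle$ is the fractional part. This agrees with the
classical action of Frobenius on the eigenspaces. For $w=(2,1,1,1)$ and
$w=(1,\ldots,1)$ it returns Theorems 8.1 and 8.2 of \cite{G-K}.

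\begin{theorem}
Let $n\geq p-1$. The $a$-numbers of the Calabi-Yau hypersurfaces of dimension
$n$ are exactly $0,1,\ldots,p-1$.
\end{theorem}

\begin{proof}
We know that $a(X)=b(X)\leq p-1$. Note that $N=n+2>p$. For $0\leq v\leq p-1$
consider the form of degree $N$
$$
g=(x_1^{p-1}+\cdots+x_v^{p-1})\,x_px_{p+1}\cdots x_N .
$$
We have $g^u\notin\mm^{[p]}$ exactly when $u\leq v$. The linear system
$(\mm^{[p]})_N$ contains all $x_ix_j^{N-1}$, so it is very ample, and it
remains so when we add $g$. By Bertini's theorem there is a smooth
hypersurface $f=0$ with $f\equiv g\bmod\mm^{[p]}$. By (\ref{nu}) and
Corollary \ref{hyp} its $a$-number is $p-1-v$.
\end{proof}

Larger $a$-numbers require higher codimension. The linear system spanned by
the $x_ix_j^p$ is very ample, so the varieties in the next proposition exist.

\begin{proposition}\label{herm}
Let $(n+1)/p\leq c\leq n+1$, and let $X$ be a complete intersection of
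dimension $n$ given by $c$ forms of the shape $\sum a_{ij}x_ix_j^p$. Then
$a(X)=n+1-c$.
\end{proposition}

\begin{proof}
We have $e=cp-n-1\geq0$, and $a(X)=b(X)$ since $p$ does not divide $\deg X$.
From $I\subseteq\mm^{[p]}$ we get $I^{e+1}\subseteq(\mm^{e+1})^{[p]}$, so
$b(X)\geq c(p-1)-e=n+1-c$. If $b(X)>0$, then Proposition \ref{degree} with
$|\alpha|=b(X)-1$ gives $c+b(X)-1\leq n$.
\end{proof}

For $n+1=cp$ these are Calabi-Yau varieties which attain the bound
$a(X)\leq c(p-1)$. The case $c=1$ is \cite[Corollary 8.3]{G-K}.

\begin{corollary}\label{amax}
Every integer from $0$ to $n-\lfloor n/p\rfloor$ is the $a$-number of a
complete intersection of dimension $n$. Every complete intersection $X$ of
dimension $n$ satisfies $a(X)\leq n-\lfloor n/(p+1)\rfloor$. It satisfies
$a(X)\leq n-\lfloor n/p\rfloor$ if $n<2p$, or if $cp\leq n+1$, or if all
$d_i$ exceed $p$.
\end{corollary}

\begin{proof}
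The first two statements are Proposition \ref{herm} and Theorem \ref{bound}.
The case $n<2p$ follows from Theorem \ref{max}. In the other two cases we
must show that $a(X)\leq(n+1)(p-1)/p$. If $cp\leq n+1$, this follows from
$a(X)\leq c(p-1)$. If all $d_i>p$ and $a(X)>0$, then Proposition \ref{degree}
and (\ref{sum}) give $n+1+p(a(X)-1)\leq pn$, as required.
\end{proof}

\begin{question}
Does $a(X)\leq n-\lfloor n/p\rfloor$ hold for all complete intersections?
\end{question}

\section{Relation with Results of Ogus and of Bhatt and Singh}

Ogus \cite{Og} showed, under hypotheses on the Kodaira-Spencer map, that the
Hasse invariant of a Calabi-Yau family vanishes to order equal to the
$a$-number. Bhatt and Singh \cite{B-S} proved that for a Calabi-Yau
hypersurface $f=0$ with $p\geq n^2+n-1$ this order is $p-1-u$, where $u$ is
maximal with $f^u\notin\mm^{[p]}$. They deduced that the $F$-pure threshold
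of $f$ is $1-a(X)/p$. Theorem \ref{formula} gives the statement on the order
of vanishing with no lower bound on $p$.

\begin{proposition}
On the space of equations of Calabi-Yau complete intersections of a given
multidegree the Hasse invariant vanishes at $X$ to order $b(X)$. This order
equals $a(X)$ if $X$ is a hypersurface, or if $n$ is odd, or if $p$ does not
divide $\deg X$.
\end{proposition}

\begin{proof}
Write $[g]$ for the coefficient of $(x_1\cdots x_N)^{p-1}$ in $g$. The Hasse
invariant is $H(f)=[f^{p-1}]$, cf.\ Lemma \ref{thick} with $j=1$. So
$$
H(f+g)=\sum_{\alpha\ {\rm admissible}}(-1)^{|\alpha|}\,
[\,g^\alpha f^{p-1-\alpha}\,].
$$
The term with index $\alpha$ has multidegree $\alpha$ in
$g=(g_1,\ldots,g_c)$. As all $\alpha_i<p$, the products $g^\alpha$ span the
forms of degree $\sum\alpha_id_i$. So this term vanishes identically if and
only if $f^{p-1-\alpha}\in\mm^{[p]}$. Now apply (\ref{nu}), Theorem
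\ref{formula} and Corollary \ref{hyp}.
\end{proof}

Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ} showed that Frobenius
becomes injective on $H^n(X,O_X)$ after passing to a thickening whose order
does not depend on $p$. Their order is optimal for hypersurfaces, but for
complete intersections it depends on the degrees. By Lemma \ref{thick} and
Theorem \ref{formula} the map $\phi_{n+1}$ is injective for every complete
intersection. Finally, for complete intersection curves with degrees prime to
$p$, Moonen \cite{M} has shown how to compute from the equations not only the
position of $G_0$ but the whole Ekedahl-Oort type.

\begin{thebibliography}{BBLSZ}

\bibitem[Bea]{Bea} A.\ Beauville, Sur les hypersurfaces dont les sections
hyperplanes sont \`a module constant. In: The Grothendieck Festschrift I,
Birkh\"auser, 1990, 121--133.

\bibitem[Be]{Be} P.\ Berthelot, Cohomologie cristalline des sch\'emas de
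caract\'eristique $p>0$. Lecture Notes in Math.\ 407, Springer, 1974.

\bibitem[BBLSZ]{BBLSZ} B.\ Bhatt, M.\ Blickle, G.\ Lyubeznik, A.\ K.\ Singh,
W.\ Zhang, Frobenius on the cohomology of thickenings. arXiv:2307.03745.

\bibitem[B-S]{B-S} B.\ Bhatt, A.\ K.\ Singh, The $F$-pure threshold of a
Calabi-Yau hypersurface. Math.\ Ann.\ 362 (2015), 551--567.

\bibitem[D]{D} P.\ Deligne, Cohomologie des intersections compl\`etes.
SGA 7 II, Expos\'e XI, Lecture Notes in Math.\ 340, Springer, 1973.

\bibitem[E]{E} T.\ Ekedahl, On supersingular curves and abelian varieties.
Math.\ Scand.\ 60 (1987), 151--178.

\bibitem[F]{F} H.\ Flenner, The infinitesimal Torelli problem for zero sets
of sections of vector bundles. Math.\ Z.\ 193 (1986), 307--322.

\bibitem[G-K]{G-K} G.\ van der Geer, T.\ Katsura, An invariant for varieties
in positive characteristic. Contemp.\ Math.\ 300 (2002), 131--141;
arXiv:math/0201246.

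\bibitem[K]{K} N.\ Katz, Algebraic solutions of differential equations
($p$-curvature and the Hodge filtration). Invent.\ Math.\ 18 (1972), 1--118.

\bibitem[M]{M} B.\ Moonen, Computing discrete invariants of varieties in
positive characteristic. I. Ekedahl-Oort types of curves. arXiv:2202.08050.

\bibitem[N-N]{N-N} M.\ S.\ Narasimhan, M.\ V.\ Nori, Polarisations on an
abelian variety. Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ 90 (1981), 125--128.

\bibitem[Og]{Og} A.\ Ogus, On the Hasse locus of a Calabi-Yau family.
Math.\ Res.\ Lett.\ 8 (2001), 35--41.

\bibitem[Oo]{Oo} F.\ Oort, Which abelian surfaces are products of elliptic
curves? Math.\ Ann.\ 214 (1975), 35--47.

\bibitem[P-S]{P-S} C.\ Peskine, L.\ Szpiro, Dimension projective finie et
cohomologie locale. Publ.\ Math.\ IH\'ES 42 (1973), 47--119.

\bibitem[R]{R} R.\ Re, The rank of the Cartier operator and linear systems on
curves. J.\ Algebra 236 (2001), 80--92.

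\end{thebibliography}

\end{document}
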